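\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{te}{Theorem}[section]
\newtheorem{lm}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\newtheorem*{cj}{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title[Coincidences among multiple zeta values]
{Coincidences and short relations among multiple zeta values of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two multiple zeta values are expected to be equal only if their indices are equal or dual. We prove this, with finitely many exceptions, for indices of bounded depth whose last entry is at least a fixed proportion of the weight. More generally, a bounded number of such values of comparable large weight satisfy no linear relation of subexponential height. We also show that all but $O(w^{r-1}\log w)$ of the multiple zeta values of depth $r$ and weight at most $w$ differ from every other one of depth at most $r$. The same results hold for multiple $t$-values. They concern the real numbers themselves and are unconditional.
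\end{abstract}

\maketitle

\section{Introduction and statement of results}

An index is a finite sequence $\bk=(k_1,\ldots,k_r)$ of positive integers. It has weight $|\bk|=k_1+\cdots+k_r$ and depth $r$, and it is admissible if $r\geq1$ and $k_r\geq2$. To an admissible index one attaches the multiple zeta value (MZV)
$$\zeta(\bk)=\sum_{1\leq m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.$$
Different indices can give the same number. The duality theorem \cite{Zagier} says that $\zeta(\bk)=\zeta(\bk^\dagger)$, where
$$\bk=(\{1\}^{a_1-1},b_1+1,\ldots,\{1\}^{a_s-1},b_s+1),\qquad
\bk^\dagger=(\{1\}^{b_s-1},a_s+1,\ldots,\{1\}^{b_1-1},a_1+1).$$
A folklore conjecture asserts that there are no other coincidences.

\begin{cj}
If $\zeta(\bk)=\zeta(\bl)$, then $\bl=\bk$ or $\bl=\bk^\dagger$.
\end{cj}

The closest earlier work concerns the order structure of these numbers. Senthil Kumar \cite{Kumar} described the set of MZV's as an ordered subset of the real line. For multiple zeta-star values, Li \cite{Li} showed that the order can be read off lexicographically from the indices, so these values are pairwise distinct. MZV's are not ordered in this way.

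The algebraic theory does not answer the question either. Brown \cite{Brown} proved that the MZV's with entries $2$ and $3$ span all MZV's, and Hirose \cite{Hirose} recently made the reduction explicit. However, deducing that two real numbers differ would require the linear independence of this spanning set, which is unknown. Results of Ball--Rivoal type \cite{BR, Fischler, FLSZ} find many independent or irrational numbers in a long list, but they do not say which ones.

In this paper we prove part of the conjecture; we do not prove it in full. Our first result applies to any prescribed values with a large last entry.

\begin{te}\label{T:short}
Let $d,T\geq1$ and $\varepsilon>0$. There exist $\delta>0$ and $w_0$ with the following property. Let $w\geq w_0$, and let $\bk^1,\ldots,\bk^T$ be distinct admissible indices of depth at most $d$, weight at most $w$ and last entry at least $\varepsilon w$. Then
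$$\bigl|a_0+a_1\zeta(\bk^1)+\cdots+a_T\zeta(\bk^T)\bigr|>e^{-w/\delta}$$
for all integers $a_0,\ldots,a_T$, not all zero, with $|a_j|\leq e^{\delta w}$.
\end{te}

Nothing is assumed about the other entries, and the weights may differ. Let $\mathcal{C}(d,\varepsilon)$ consist of the admissible indices of depth at most $d$ with $k_r\geq\varepsilon|\bk|$, together with their duals.

\begin{co}\label{C:finite}
The conjecture holds for all but finitely many pairs $\bk,\bl\in\mathcal{C}(d,\varepsilon)$.
\end{co}

The constants above are ineffective. If all entries are of at least logarithmic size, there are no exceptions and the constant is effective.

\begin{te}\label{T:effective}
For every $d\geq1$ there is an effectively computable $C>0$ with the following property. Let $w\geq2$, and let $\bk\neq\bl$ be admissible indices of depth at most $d$ and weight at most $w$, all of whose entries are at least $C\log w$. Then
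$$|\zeta(\bk)-\zeta(\bl)|\geq e^{-Cw}.$$
\end{te}

There are asymptotically $w^r/r!$ admissible indices of depth $r$ and weight at most $w$. The next statement therefore covers almost all of them.

\begin{co}\label{C:count}
Fix $r\geq1$. Only $O(w^{r-1}\log w)$ admissible indices $\bk$ of depth $r$ and weight at most $w$ satisfy $\zeta(\bk)=\zeta(\bl)$ for some $\bl\neq\bk$ of depth at most $r$ and arbitrary weight.
\end{co}

Restricting the summation to odd integers gives Hoffman's multiple $t$-values \cite{Hoffman},
$$t(\bk)=\sum_{\substack{1\leq m_1<\cdots<m_r\\ m_i\ \mathrm{odd}}}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.$$

\begin{te}\label{T:odd}
Theorems \ref{T:short} and \ref{T:effective} and Corollary \ref{C:count} hold with $t$ in place of $\zeta$. Moreover, among the admissible indices of depth at most $d$ with $k_r\geq\varepsilon|\bk|$, only finitely many pairs $\bk\neq\bl$ satisfy $t(\bk)=t(\bl)$.
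\end{te}

\textbf{Organization of the paper and outline of the proofs.} Section \ref{S:prelim} fixes a notation that covers $\zeta$ and $t$ at once, so Theorem \ref{T:odd} is proved along with the other statements. It also recalls the Diophantine tools. Section \ref{S:short} proves Theorem \ref{T:short} in two steps. The Subspace Theorem splits a relation among the infinite series into finite relations among their terms. We then select the finite relations in which every variable with a large exponent is a prime, and show that these cannot all hold. Section \ref{S:effective} derives Theorem \ref{T:effective} and Corollary \ref{C:count} from linear forms in logarithms. Section \ref{S:comments} treats polynomial relations and explains what remains open.

\section{Preliminaries}\label{S:prelim}

Fix $c\in\{1,2\}$, put $\nu_i=1+c(i-1)$, and let $\N=\{\nu_1,\nu_2,\ldots\}$. Write $\bm^{-\bk}=m_1^{-k_1}\cdots m_r^{-k_r}$. With all summation variables in $\N$, we set
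$$Z(\bk)=\sum_{m_1<\cdots<m_r}\bm^{-\bk},\qquad Z^+(\bk)=\sum_{1<m_1<\cdots<m_r}\bm^{-\bk},$$
and $Z(\emptyset)=Z^+(\emptyset)=1$. Thus $Z=\zeta$ for $c=1$ and $Z=t$ for $c=2$. Separating the terms with $m_1=1$ gives
\begin{equation}\label{E:split}
Z(k_1,\ldots,k_r)=Z^+(k_1,\ldots,k_r)+Z^+(k_2,\ldots,k_r).
\end{equation}

\begin{lm}\label{L:size}
Let $\bk$ be admissible of depth $r\leq d$, and put $A=2d+1$. Then
$$A^{-|\bk|}\leq Z(\bk)\leq2^{d+1-(k_2+\cdots+k_r)},\qquad Z^+(\bk)\leq2^{3-k_1}.$$
\end{lm}

\begin{proof}
The term $m_i=\nu_i$ gives the lower bound. By duality, every value of depth $r$ is at most $\zeta(1,\ldots,1,2)=\zeta(r+1)\leq2$. Raising the exponent of a variable $m_i\geq2$ by one multiplies each term by at most $1/2$. This applies to $m_2,\ldots,m_r$ in $Z(\bk)$, and to $m_1$ in $Z^+(\bk)$.
\end{proof}

For a nonzero fraction in lowest terms, put $h(a/b)=\log\max(|a|,|b|)$. Let $S$ be a finite set of primes. An $S$-unit is a nonzero rational number whose numerator and denominator have all their prime factors in $S$. We quote three classical results.

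\begin{lm}[Subspace Theorem \cite{Schlickewei}; see {\cite[Chapter 7]{BG}}]\label{L:subspace}
Let $q\geq2$ and $\rho>0$. For each $v\in S\cup\{\infty\}$, let $L_{v,1},\ldots,L_{v,q}$ be independent linear forms in $q$ variables with rational coefficients. The nonzero $x\in\Z^q$ with
$$\prod_{v\in S\cup\{\infty\}}\prod_{i=1}^q|L_{v,i}(x)|_v\leq\bigl(\max_i|x_i|\bigr)^{-\rho}$$
lie in finitely many proper subspaces of $\Q^q$.
\end{lm}

\begin{lm}[\cite{Evertse, PS}]\label{L:unit}
Let $c_1,\ldots,c_q$ be nonzero rational numbers. Up to a common factor, the equation $c_1u_1+\cdots+c_qu_q=0$ has only finitely many solutions in $S$-units for which no proper nonempty subsum vanishes.
\end{lm}

\begin{lm}[{\cite[Theorem 3.1]{Baker}}]\label{L:baker}
There is an effectively computable $c_S$ such that $|u-1|\geq B^{-c_S}$ whenever $u=\prod_{p\in S}p^{b_p}\neq1$, where the $b_p$ are integers and $B=\max(2,\max_p|b_p|)$.
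\end{lm}

The next lemma is a form of Evertse's lower bound for sums of $S$-units \cite{Evertse} that allows coefficients of small height. We include the proof.

\begin{lm}\label{L:sum}
Fix $S$ and $q\geq1$. Along a sequence on which $w\to\infty$, let $x_i=c_iu_i$ $(1\leq i\leq q)$ be nonzero rational numbers, where the $u_i$ are $S$-units and
$$h(c_i)=o(w),\qquad h(u_i)=O(w),\qquad\liminf\frac{h(u_i/u_j)}{w}>0\quad(i\neq j).$$
Then, for every $\gamma>0$, we eventually have $|x_1+\cdots+x_q|>e^{-\gamma w}\max_i|x_i|$.
\end{lm}

\begin{proof}
We use induction on $q$, the case $q=1$ being clear. Suppose that the inequality fails along a subsequence, on which $|x_1|$ is maximal. After clearing denominators we may assume that the $c_i$ and $u_i$ are integers. Then
$$\max_i|x_i|\leq e^{O(w)},\qquad\prod_{v\in S\cup\{\infty\}}|x_i|_v\leq|c_i|=e^{o(w)}.$$
Apply Lemma \ref{L:subspace} with $L_{\infty,1}=X_1+\cdots+X_q$ and with $L_{v,i}=X_i$ otherwise. The double product is at most $e^{-\gamma w+o(w)}$. Hence a fixed nontrivial relation $\sum b_ix_i=0$ holds along a further subsequence. By the induction hypothesis, no $b_i$ is zero.

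If $b_i\neq b_1$ for some $i$, then $\sum_jx_j=\sum_j(1-b_j/b_i)x_j$. The right-hand side involves $x_1$ but not $x_i$. This contradicts the induction hypothesis with $\gamma/2$ in place of $\gamma$.

We are left with the case $x_1+\cdots+x_q=0$. The height of $x_1/x_2$ grows at least linearly in $w$, so $q\geq3$. For each $v\in S\cup\{\infty\}$ choose $i(v)<q$ that maximizes $|x_{i}|_v$ among $i<q$. We may assume that these choices are constant. Apply Lemma \ref{L:subspace} to $(x_1,\ldots,x_{q-1})$, with $L_{v,i(v)}=X_1+\cdots+X_{q-1}$ and with $L_{v,i}=X_i$ otherwise. The double product equals
$$\prod_{v\in S\cup\{\infty\}}\frac{|x_1\cdots x_q|_v}{\max_{i<q}|x_i|_v}\leq e^{o(w)-h(x_1/x_2)}.$$
Hence $x_1,\ldots,x_{q-1}$ satisfy a fixed nontrivial relation infinitely often. This again contradicts the induction hypothesis.
\end{proof}

\section{Short relations for $Z(\bk)$}\label{S:short}

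Corvaja and Zannier \cite{CZ} studied power series at $S$-unit points by applying the Subspace Theorem to truncations. We use the same idea for Dirichlet series in several variables. The additional difficulty is that terms coming from different indices can coincide, because $m^{-2k}=(m^2)^{-k}$ and $m^{-k}n^{-k}=(mn)^{-k}$. We will separate them by looking at prime values of the summation variables.

A marked index is a pair $(\bk,J)$, where $\bk$ has depth $r\geq1$ and $J=\{j_1<\cdots<j_s\}$ is a subset of $\{1,\ldots,r\}$ with $j_s=r$. Let $P_s$ be the set of tuples $\bp=(p_1<\cdots<p_s)$ of primes in $\N$. For $\bp\in P_s$ define the finite sum
$$\Phi_{\bk,J}(\bp)=\sum_{\substack{1<m_1<\cdots<m_r\\ m_{j_1}=p_1,\ \ldots,\ m_{j_s}=p_s}}\bm^{-\bk}.$$

\begin{lm}\label{L:independent}
For fixed $s$, the functions $\Phi_{\bk,J}$ with $|J|=s$ are linearly independent on $P_s$ over $\Q$.
\end{lm}

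\begin{proof}
Fix $a\in\N$. For an index $\bb$ of depth $g\geq0$ and for $n\in\N$ with $n>a$, put
$$H_\bb(n)=\sum_{a<m_1<\cdots<m_g<n}\bm^{-\bb},\qquad H_\emptyset(n)=1.$$
Call a real sequence oscillating if it is neither eventually positive nor eventually negative. We first show that a finite sum
$$f(n)=\sum_\bb R_\bb(n)H_\bb(n),\qquad R_\bb\in\Q(X)\text{ not all zero},$$
is never oscillating. This refines the usual differencing proof of the independence of harmonic sums.

Take a counterexample for which the largest depth $g$ that occurs is minimal. Subject to this, let the number of indices of depth $g$ be minimal. A nonzero rational function is not oscillating, so $g\geq1$. After dividing by a rational function we may assume that $R_{\bb_0}=1$ for some $\bb_0$ of depth $g$.

Put $\Delta f(n)=f(n+c)-f(n)$. An eventually strictly monotone sequence is not oscillating, so $\Delta f$ is oscillating. Since $\Delta H_{(\bb,e)}(n)=n^{-e}H_\bb(n)$, we have
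$$\Delta f(n)=\sum_\bb\Bigl(\Delta R_\bb(n)+\sum_{e\geq1}R_{(\bb,e)}(n+c)\,n^{-e}\Bigr)H_\bb(n).$$
This expression involves fewer indices of depth $g$, so all its coefficients are zero. Therefore $R_\bb$ is constant for every $\bb$ of depth $g$. Now let $\bb$ be $\bb_0$ without its last entry. Then
$$\Delta R_\bb(X)=-\sum_{e\geq1}R_{(\bb,e)}X^{-e},$$
and the constants on the right are not all zero. This is impossible: for each $e$, the coefficients of $(X-x)^{-e}$ in the partial fraction expansion of $\Delta R_\bb$ add up to zero over $x\in c\Z$.

In particular, $f$ cannot vanish at all large primes. To finish, write $\bk=(\bk',\bb,e)$, where $\bk'$ ends at position $j_{s-1}$ and $e$ is the last entry. Put $J'=J\setminus\{j_s\}$ and $a=p_{s-1}$. Then
$$\Phi_{\bk,J}(\bp)=\Phi_{\bk',J'}(p_1,\ldots,p_{s-1})\,H_\bb(p_s)\,p_s^{-e}.$$
For $s=1$, take $\bk'$ empty and $a=1$, and omit the first factor. Given a linear relation, fix $p_1,\ldots,p_{s-1}$ and let $p_s$ vary. For each $(\bb,e)$ we obtain a relation among the $\Phi_{\bk',J'}$. The lemma follows by induction on $s$.
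\end{proof}

We need to choose the primes once for a whole sequence of indices. The following argument is in the spirit of Laurent's work on exponential equations \cite{Laurent}.

\begin{lm}\label{L:uniform}
Consider a sequence of $q$-tuples of pairwise distinct marked indices $(\bk^1,J_1),\ldots,(\bk^q,J_q)$. Suppose that the depths and the sets $J_j$ are constant along the sequence, and that $|J_j|=s$ for all $j$. Then there are fixed $\bp^1,\ldots,\bp^q\in P_s$ such that
$$\det\bigl(\Phi_{\bk^j,J_j}(\bp^i)\bigr)_{1\leq i,j\leq q}\neq0$$
infinitely often.
\end{lm}

\begin{proof}
Collect all the entries in one vector $x=(\bk^1,\ldots,\bk^q)\in\Z^N$. Let $V\subset\Q^N$ be an affine subspace of least dimension that contains $x$ infinitely often, and keep only the terms lying in $V$. Every proper affine subspace of $V$ then contains $x$ only finitely often.

By Lemma \ref{L:independent} we can choose $\bp^1,\ldots,\bp^q$ so that the determinant $D(x)$ is nonzero at the first remaining term. As a function of $x$, it is an integer combination of finitely many expressions
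$$\chi(x)=\prod_{p\in S}p^{\ell_p(x)}.$$
Here $S$ is a fixed finite set of primes and the $\ell_p$ are linear forms with integer coefficients. Call $\chi$ and $\chi'$ equivalent if every difference $\ell_p-\ell_p'$ is constant on $V$. Grouping equivalent terms, we get
$$D(x)=\sum_\alpha c_\alpha\chi_\alpha(x)\qquad(x\in V\cap\Z^N),$$
with nonzero rational $c_\alpha$ and pairwise inequivalent $\chi_\alpha$. The sum is not empty.

Suppose that $D(x)=0$ infinitely often. Then one and the same subsum is a minimal vanishing subsum infinitely often. By Lemma \ref{L:unit}, some ratio $\chi_\alpha(x)/\chi_\beta(x)$ with $\alpha\neq\beta$ takes a fixed value infinitely often. For some $p$, the $p$-adic valuation of this ratio is a nonconstant affine function on $V$. Thus $x$ lies infinitely often in a proper affine subspace of $V$, a contradiction.
\end{proof}

Theorem \ref{T:short} will follow from \eqref{E:split} and the next statement.

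\begin{te}\label{T:tails}
Fix $d$, $q\geq1$ and $\varepsilon>0$. Along a sequence on which $w\to\infty$, let $\bk^1,\ldots,\bk^q$ be distinct indices of depth at most $d$ and weight at most $w$. Suppose that each of them is empty or has last entry at least $\varepsilon w$. Let $b_1,\ldots,b_q$ be nonzero integers with $\log|b_j|=o(w)$, and put
$$\Lambda=\sum_{j=1}^qb_jZ^+(\bk^j).$$
Then there is a constant $B$ such that $|\Lambda|\geq e^{-Bw}$ infinitely often.
\end{te}

\begin{proof}
Suppose, on the contrary, that for every $B$ we eventually have $|\Lambda|<e^{-Bw}$. Passing to a subsequence, we may assume that the depths $r_j$ are constant and that
$$\bk^j/w\longrightarrow\kappa^j\in[0,1]^{r_j}.$$
If $r_j\geq1$, the last coordinate of $\kappa^j$ is at least $\varepsilon$.

A term is a pair $(j,\bm)$, where $1<m_1<\cdots<m_{r_j}$ lie in $\N$. Its value is $b_j\bm^{-\bk^j}$. Its type $\tau=(\tau_p)_p$ and its size $|\tau|$ are defined by
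$$\tau_p=\sum_i\kappa^j_i\,v_p(m_i),\qquad|\tau|=\sum_p\tau_p\log p=\sum_i\kappa_i^j\log m_i.$$
Types and sizes do not vary along the sequence. A fixed term has absolute value $e^{-|\tau|w+o(w)}$. A term of size at most $B$ with $r_j\geq1$ has $m_{r_j}\leq e^{B/\varepsilon}$, so there are only finitely many terms of size at most $B$. Let $X_\tau$ be the sum of the values of the terms of type $\tau$.

\smallskip
\textit{Step 1: for each type $\tau$, we eventually have $X_\tau=0$.} Suppose not, and let $B$ be the least size of a type with $X_\tau\neq0$ infinitely often. Work along a subsequence on which all $X_\tau$ with $|\tau|<B$ vanish, and on which the types of size $B$ with $X_\tau\neq0$ form a fixed nonempty set $\{\tau^1,\ldots,\tau^n\}$.

We first bound the terms of size greater than $B$. Choose an integer $M$ with $\varepsilon\log M>B+1$. For large $w$, the terms with $m_{r_j}>M$ contribute at most
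$$e^{o(w)}\sum_{m>M}m^{d-1-\varepsilon w}\leq e^{o(w)}M^{d-\varepsilon w}$$
in absolute value. There are only finitely many other terms. Hence, for some $\gamma>0$, the terms of size greater than $B$ eventually contribute at most $e^{-(B+\gamma)w}$. Our assumption on $\Lambda$ now gives
\begin{equation}\label{E:small}
|X_{\tau^1}+\cdots+X_{\tau^n}|\leq2e^{-(B+\gamma)w}.
\end{equation}

Let $S$ be the set of primes up to $M$. For each $i$ choose a term $(j,\bm)$ of type $\tau^i$ and put $u_i=\bm^{-\bk^j}$. This is an $S$-unit with
$$v_p(u_i)=-\tau^i_pw+o(w).$$
The $S$-unit attached to any other term of this type satisfies the same formula. Therefore $X_{\tau^i}=c_iu_i$, where $c_i$ is a nonzero rational number of height $o(w)$. In particular $|X_{\tau^i}|=e^{-Bw+o(w)}$. Since the types are distinct, $\liminf h(u_i/u_{i'})/w>0$ for $i\neq i'$. Lemma \ref{L:sum}, applied with $\gamma/2$, contradicts \eqref{E:small}.

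\smallskip
\textit{Step 2: the types attached to primes.} If the empty index occurs, it gives the only term of type $0$, and $X_0\neq0$. This contradicts Step 1, so all $r_j$ are positive.

Choose $j_0$ for which $\mu=\sum_i\kappa_i^{j_0}$ is minimal. Let $\lambda_1,\ldots,\lambda_s$ be the positive coordinates of $\kappa^{j_0}$, in the order in which they occur. Let $E$ be the set of $j$ for which $\kappa^j$ has this same sequence of positive coordinates. For $j\in E$, let $J_j$ be the set of their positions; it contains $r_j$.

Given $\bp\in P_s$, consider the type with $\tau_{p_i}=\lambda_i$ for $1\leq i\leq s$, and with $\tau_p=0$ for all other primes. Let $(j,\bm)$ be a term of this type, and let $\Omega(m)$ count the prime factors of $m$ with multiplicity. Since every $m_i$ exceeds $1$, we have
$$\mu=\sum_p\tau_p=\sum_i\kappa^j_i\,\Omega(m_i)\geq\sum_i\kappa_i^j\geq\mu.$$
Thus $m_i$ is prime whenever $\kappa_i^j>0$. These primes are distinct and increasing, so they are $p_1,\ldots,p_s$, and $j\in E$. Conversely, every such term has type $\tau$. Hence
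$$X_\tau=\sum_{j\in E}b_j\Phi_{\bk^j,J_j}(\bp).$$
By Step 1, this sum eventually vanishes for each fixed $\bp$. Apply this to the $|E|$ tuples given by Lemma \ref{L:uniform}. It follows that $b_j=0$ for all $j\in E$ infinitely often, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:short}]
Suppose that the theorem fails for $\delta=1/n$ and $w_0=n$, for every $n$. We obtain a sequence of nontrivial combinations with
$$w\geq n,\qquad|a_j|\leq e^{w/n},\qquad\Bigl|a_0+\sum_ja_jZ(\bk^j)\Bigr|\leq e^{-nw}.$$
Regard $a_0$ as the coefficient of the empty index, and use \eqref{E:split} to rewrite each combination in terms of $Z^+$. At most $2T+1$ indices occur, and their coefficients are at most $e^{o(w)}$. Each of these indices is empty or has last entry at least $\varepsilon w$.

Among the original indices with nonzero coefficient, one of maximal depth keeps its coefficient. So the new combination is nontrivial. After passing to a subsequence on which the number of nonzero coefficients is constant, we contradict Theorem \ref{T:tails}.
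\end{proof}

\begin{proof}[Proof of Corollary \ref{C:finite} and of the last assertion of Theorem \ref{T:odd}]
By duality, it suffices to show that finitely many pairs $\bk\neq\bl$ satisfy $Z(\bk)=Z(\bl)$ when both indices have depth at most $d$ and last entry at least $\varepsilon$ times their weight.

Values of depth one are distinct and exceed $1$. By Lemma \ref{L:size}, only finitely many of our indices of depth at least two have a value exceeding $1$. We may therefore assume that both depths are at least two.

Let $w=|\bk|\geq|\bl|$. Lemma \ref{L:size} gives $A^{-|\bl|}\leq2^{d+1-\varepsilon w}$. For large $w$, both last entries are thus at least $\varepsilon'w$, where $\varepsilon'>0$ depends only on $d$ and $\varepsilon$. Theorem \ref{T:short} with $T=2$ now bounds $w$.
\end{proof}

\section{Effective separation of $Z(\bk)$ and $Z(\bl)$}\label{S:effective}

When all entries are large, each series is dominated by a single term, and this remains true after their common part is removed. Only two terms then have to be compared, so Baker's theorem can replace the Subspace Theorem. We keep the notation $A=2d+1$.

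\begin{lm}\label{L:dominant}
Let $K\geq2$, and let $\bk\neq\bl$ be admissible indices of depth at most $d$ with all entries at least $K$. Put
$$\eta=\bigl(1+Ae^{-(K-2)/(A+1)}\bigr)^d-1.$$
There are increasing tuples $\ba,\ba'$ in $\N\cap[1,A]$ such that $U=\ba^{-\bk}$ and $V=(\ba')^{-\bl}$ are different and
$$Z(\bk)-Z(\bl)=(1+\eta_1)U-(1+\eta_2)V,\qquad0\leq\eta_1,\eta_2\leq\eta.$$
\end{lm}

\begin{proof}
For an integer $1\leq a\leq A$ we have
$$\sum_{m>a}\Bigl(\frac am\Bigr)^K\leq\Bigl(\frac a{a+1}\Bigr)^{K-2}\sum_{m>a}\frac{a^2}{m^2}\leq Ae^{-(K-2)/(A+1)}.$$
Let $\ba$ be an increasing tuple in $\N\cap[1,A]$ of the same length as $\bk$. It follows that the terms of $Z(\bk)$ with $m_i\geq a_i$ for all $i$ add up to a number between $\ba^{-\bk}$ and $(1+\eta)\ba^{-\bk}$. The same holds for $\bl$.

Let $r$ and $r'$ be the depths of $\bk$ and $\bl$, and let $M(\bk)=\prod_i\nu_i^{-k_i}$ be the first term of $Z(\bk)$. If $M(\bk)\neq M(\bl)$, we take $U=M(\bk)$ and $V=M(\bl)$. Assume from now on that $M(\bk)=M(\bl)=M$.

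Suppose that $r\neq r'$, and cancel the two first terms. The remaining terms of $Z(\bk)$ are exactly those bounded below by $\ba=(\nu_1,\ldots,\nu_{r-1},\nu_{r+1})$, and similarly for $\bl$. This gives
$$U=M(\nu_r/\nu_{r+1})^{k_r},\qquad V=M(\nu_{r'}/\nu_{r'+1})^{l_{r'}}.$$
If $U=V$, the reduced fractions $\nu_{r+1}/\nu_r$ and $\nu_{r'+1}/\nu_{r'}$ are positive powers of one reduced fraction $\alpha/\beta>1$. But $\alpha^f-\beta^f\geq3>c$ for $f\geq2$. So both exponents equal $1$, which forces $r=r'$. Hence $U\neq V$.

Finally, suppose that $r=r'$, and let $j$ be the last position with $k_j\neq l_j$. Then $\prod_{i\leq j}\nu_i^{-k_i}=\prod_{i\leq j}\nu_i^{-l_i}$. The terms with $m_j=\nu_j$ are therefore the same in both series, and we cancel them. The remaining terms are exactly those bounded below by
$$\ba=\ba'=(\nu_1,\ldots,\nu_{j-1},\nu_{j+1},\ldots,\nu_{r+1}).$$
Here $U/V=(\nu_j/\nu_{j+1})^{k_j-l_j}\neq1$.
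\end{proof}

\begin{proof}[Proof of Theorem \ref{T:effective}]
Apply Lemma \ref{L:dominant} with $K=C\log w$, and assume by symmetry that $U>V$. The ratio $U/V$ involves only primes up to $A$, with exponents at most $w\log_2A$ in absolute value. Lemma \ref{L:baker} gives $U/V\geq1+w^{-c_1}$, with an effective $c_1$ depending only on $d$.

If $C$ is large enough in terms of $d$, then $K\geq2$ and $\eta\leq\frac12w^{-c_1}$ for all $w\geq2$. Consequently
$$Z(\bk)-Z(\bl)\geq U-(1+\eta)V\geq\tfrac12w^{-c_1}V\geq\tfrac12w^{-c_1}A^{-w}.$$
After increasing $C$, the right-hand side is at least $e^{-Cw}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:count}]
Let $C$ be the constant of Theorem \ref{T:effective} for $d=r$, and let $w$ be large. Suppose that $Z(\bk)=Z(\bl)$, where $|\bk|\leq w$ and $\bl=(l_1,\bl')$. Lemma \ref{L:size} gives $|\bl'|\leq C_1w$, with $C_1$ depending only on $r$. Choose $C_2$ so that $2^{3-C_2w}<e^{-Cw}$, and put $W=(C_1+C_2+1)w$.

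Call an admissible index of depth at most $r$ and weight at most $W$ good if all its entries are at least $C\log W$, and bad otherwise. There are $O(w^{r-1}\log w)$ bad indices. By Theorem \ref{T:effective}, good indices have distinct values. It remains to count the good $\bk$ that have a partner $\bl\neq\bk$.

If $l_1\leq C_2w$, then $|\bl|\leq W$, so $\bl$ must be bad. Each bad index is the partner of at most one good $\bk$. This case contributes $O(w^{r-1}\log w)$ indices.

If $l_1>C_2w$, then \eqref{E:split} and Lemma \ref{L:size} give
$$0<Z(\bk)-Z^+(\bl')=Z^+(\bl)<e^{-Cw}.$$
By Theorem \ref{T:effective}, for each $\bl'$ at most one good $\bk$ of weight at most $w$ satisfies this inequality. There are $O(w^{r-1})$ choices of $\bl'$, which completes the proof.
\end{proof}

Every argument above applies to $c=2$, so Theorem \ref{T:odd} is proved as well.

\section{Comments and remarks}\label{S:comments}

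Theorem \ref{T:short} extends to polynomial relations. Let $F$ be an integer polynomial of degree at most $g$ in the values $Z(\bk^1),\ldots,Z(\bk^T)$ of that theorem. Multiply out the series, that is, expand $F$ with the harmonic product. The result is a linear combination of $1$ and a bounded number of values of depth at most $gd$, weight at most $gw$ and last entry at least $\varepsilon w$. Hence there is $\delta'>0$, depending on $d$, $T$, $\varepsilon$ and $g$, with the following property. If $w$ is large and the coefficients of $F$ are at most $e^{\delta'w}$, then $F$ vanishes only when this expansion is formally zero.

Some bound on the coefficients is necessary. Euler's formula for the even zeta values and the identity
$$2\zeta(2n,2n)=\zeta(2n)^2-\zeta(4n)$$
show that $\zeta(2n,2n)$ is a rational multiple of $\zeta(4n)$ for every $n$.

The conjecture remains open in two directions. First, our constants depend on the depth, so we say nothing about a typical index of weight $w$, whose depth is close to $w/2$. Second, a small last entry brings irrational constants into the leading terms. For example, as $b$ and $n$ tend to infinity,
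$$\zeta(a,b,n,2)\sim2^{-b}3^{-n}\Bigl(\zeta(2)-\frac{49}{36}\Bigr),\qquad
\zeta(a,b,n,3)\sim2^{-b}3^{-n}\Bigl(\zeta(3)-\frac{251}{216}\Bigr).$$
To separate these two families by our method, one would need to know that the ratio of the two constants is not too well approximated by numbers $2^x3^y$. We know of no such bound.

\end{document}
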